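\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mut}{mut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Mutation-equivalence of Fano polytopes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combinatorial mutation was introduced in \cite{ACGK} as part of the mirror-symmetric approach to Fano varieties,
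and it leads to the problem of classifying Fano polytopes up to mutation-equivalence.
We prove that this problem has no algorithmic solution.
For every $d\geq 9$, there is a Fano polytope $P_0$ of dimension $d$ such that no algorithm decides whether a given Fano polytope is mutation-equivalent to $P_0$.
This remains true for polytopes whose polar duals have the same Ehrhart quasi-polynomial as $P_0^*$.
As an application, we show that the number of mutation-equivalence classes of canonical Fano polytopes of dimension $d$, which is finite for each $d$, is not a computable function of $d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem of recognizing when two polytopes are \textit{mutation-equivalent}.
Combinatorial mutation was defined by Akhtar, Coates, Galkin and Kasprzyk \cite{ACGK}.
A Fano variety is expected to have many mirror Laurent polynomials, related to each other by certain birational changes of variables,
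and combinatorial mutation records the effect of such a change on the Newton polytope.
If two Fano polytopes differ by a combinatorial mutation, then their toric varieties are fibers of one flat family \cite{Ilt}.
For these reasons, sorting Fano polytopes into mutation-equivalence classes is a basic step in the program of classifying Fano varieties by mirror symmetry; see \cite{ACC, KNP}.

The problem is best understood for polygons.
Kasprzyk, Nill and Prince \cite{KNP} proved that the Fano polygons with given singularity content form finitely many classes, and gave an algorithm for their classification.
They also suggested that singularity content and a certain cluster algebra together form a complete invariant.
In dimension three, there are large computations for Laurent polynomials supported on reflexive and canonical polytopes \cite{ACGK, CHK}.
In arbitrary dimension, mutation-equivalence has been established for particular families.
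Higashitani \cite{H} proved it for the order polytope and the chain polytope of a poset,
and his method was carried over to Newton--Okounkov bodies of flag varieties \cite{FH} and to matching field polytopes \cite{CHM}.
The proof in \cite{H} has two parts: a bijection between the polytopes is factored into piecewise-linear maps $\varphi_{w,F}$, and each intermediate image is shown to be convex.
One would like to have a general criterion, or a complete set of invariants, in place of such case-by-case arguments.

\begin{nota}
Let $N\cong\ZZ^d$ and $M$ be dual lattices, with real extensions $N_\RR$ and $M_\RR$ and pairing $\langle\cdot,\cdot\rangle$.
We identify $\ZZ^k$ with its dual by the standard inner product and denote its unit vectors by $\eb_i$.
The \textit{lattice length} of a nonzero lattice vector is the largest integer dividing it, and that of a lattice segment is defined accordingly.
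A \textit{Fano polytope} is a polytope $P\subseteq N_\RR$ which has the origin in its interior and whose vertices are primitive vectors of $N$.
It is \textit{canonical} if it has no other interior lattice point.
Its polar dual is $P^*=\{u\in M_\RR\mid\langle u,v\rangle\geq-1\text{ for all }v\in P\}$.
We write $P\cong Q$ if $Q$ is the image of $P$ under an element of $\GL(N)$.
\end{nota}

Our main result is that no effective criterion exists.
\textit{For every $d\geq9$, there is a Fano polytope $P_0$ of dimension $d$ such that no algorithm decides whether a given Fano polytope $P$ is mutation-equivalent to $P_0$} (Theorem~\ref{main}).
This holds even if $P^*$ is known to be the image of $P_0^*$ under a composition of maps $\varphi_{w,F}$.
Thus the undecidability comes entirely from requiring the intermediate images to be convex.
It follows that no computable sequence of invariants separates the mutation-equivalence classes,
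and that the number of mutations needed to join two equivalent polytopes has no computable bound.
Mutation-equivalence in $M_\RR$ is also undecidable for lattice polytopes with equal Ehrhart polynomials.
By contrast, a recent preprint of Liu, Tang and Tao \cite{LTT} shows that such polytopes are always unimodularly equidecomposable.

We deduce that \textit{the number of mutation-equivalence classes of canonical Fano polytopes of dimension $d$ is not a computable function of $d$} (Theorem~\ref{thm:canonical}),
although these polytopes can be listed for each $d$.
We do not settle the decision problem in dimensions $3\leq d\leq8$, but in dimension $7$ it already contains the $3x+1$ problem (Example~\ref{ex:collatz}).
Our results concern polytopes. We make no claim about mutations of Laurent polynomials, or about the subclass of polytopes whose toric varieties are smoothable.

The polytopes in the proof are convex hulls of finitely many parallel polygons, arranged so that only two kinds of mutation are possible.
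A mutation of the first kind passes a Minkowski summand from some polygons to others, and carries out one step of a computation.
A mutation of the second kind acts on all polygons at once and lengthens or shortens their edges.
It gives the computation unlimited space, while the Ehrhart quasi-polynomial of the dual stays fixed.

Section~\ref{sec:prep} describes combinatorial mutation by support functions and introduces the polygons.
In Section~\ref{sec:family}, we attach a family of Fano polytopes to a simple reversible machine, which we call a sliding system, and determine all of their mutations.
Section~\ref{sec:main} encodes word problems in sliding systems and proves the main theorems.

Several ingredients are taken from earlier work.
The convexity criterion for the existence of a mutation is due to \cite{H}.
Lemma~\ref{lem:face} is implicit in \cite{ACGK}, and its planar case appears in \cite[Section~2]{KNP}.
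The quadrilaterals of Subsection~\ref{subsec:plane} are modeled on the cluster recurrence $x_nx_{n+3}=x_{n+1}x_{n+2}+1$ of affine type $A$ (see \cite{FM}).
The simulation of rewriting by affine maps on integers is classical \cite{Min, Con},
and the source of undecidability is the word problem for semigroups with few relations \cite{Post, BCM}.

\section{Combinatorial mutation via support functions}\label{sec:prep}

In this section, we collect the tools needed to list all combinatorial mutations of a polytope.
We first treat general polytopes, then convex hulls of parallel polytopes, and finally one sequence of polygons.

\subsection{Preparation on support functions}
For a polytope $P\subseteq N_\RR$ and $u\in M_\RR$, let $h_P(u)=\min_{v\in P}\langle u,v\rangle$, and let $P^u$ be the face on which this minimum is attained.
We have $h_{P+Q}=h_P+h_Q$.
We call a function on $M_\RR$ \textit{integral piecewise-linear} if it agrees with an element of $N$ on each cone of some complete rational fan.
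The concave functions of this kind are exactly the functions $h_P$ for lattice polytopes $P$.

For $w\in M$ and a lattice polytope $F\subseteq w^\perp$, define
\[ \varphi_{w,F}:M_\RR\to M_\RR,\qquad \varphi_{w,F}(u)=u-h_F(u)w. \]
This map has inverse $\varphi_{-w,F}$, preserves $M$ and commutes with positive dilations.

\begin{prop}[{\cite[Propositions~3.3 and~3.5]{H}}]\label{prop:criterion}
Let $P\subseteq N_\RR$ be a rational polytope with the origin in its interior, let $w\in M$ be primitive, and let $F\subseteq w^\perp$ be a lattice polytope.
The combinatorial mutation $\mut_w(P,F)$ is defined exactly when $\varphi_{w,F}(P^*)$ is convex, and in that case $\mut_w(P,F)^*=\varphi_{w,F}(P^*)$.
\end{prop}

The set $\varphi_{w,F}(P^*)$ is given by $h_P\circ\varphi_{-w,F}\geq-1$, and this function is positively homogeneous and negative away from the origin.
Hence $\mut_w(P,F)$ is defined if and only if $h_P\circ\varphi_{-w,F}$ is concave, and then
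\begin{equation}\label{eq:mut}
 h_{\mut_w(P,F)}=h_P\circ\varphi_{-w,F}.
\end{equation}
The reader may take this as the definition.
For lattice polytopes, it agrees with the original definition in \cite{ACGK}, because the slices $G_h$ with $h<0$ constructed in the proof of \cite[Proposition~3.5]{H} are then lattice polytopes.
Since $\varphi_{aw,F}=\varphi_{w,aF}$ for every positive integer $a$, we may and do allow any nonzero $w\in M$.
A mutation of a Fano polytope is again Fano \cite[Proposition~2]{ACGK}.

\begin{defi}
Two Fano polytopes $P$ and $Q$ are \textit{mutation-equivalent}, written $P\sim Q$,
if $Q$ is obtained from $P$ by finitely many combinatorial mutations and elements of $\GL(N)$.
\end{defi}

\begin{rem}\label{rem:translate}
If $F=\{v\}$ is a point, then $\varphi_{w,F}$ is a transvection, and these transvections generate $\SL(M)$.
Moreover, $\varphi_{w,F+v}=\varphi_{w,F}\circ\varphi_{w,\{v\}}$ for $v\in w^\perp\cap N$.
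Thus, when listing mutations up to $\cong$, we may assume $\dim F\geq1$ and translate $F$ by lattice vectors of $w^\perp$.
\end{rem}

\begin{lemma}\label{lem:face}
If $Q=\mut_w(P,F)$, then $P^w=Q^w+|h_P(w)|F$.
In particular, if $P$ is a lattice polytope, then every edge of $F$ is parallel to an edge of $P^w$ of lattice length at least $|h_P(w)|$.
\end{lemma}
\begin{proof}
Let $u\in M_\RR$ and let $\varepsilon>0$ be small.
Then $h_P(w+\varepsilon u)=h_P(w)+\varepsilon h_{P^w}(u)$, and similarly for $Q$.
Since $\varphi_{-w,F}(w+\varepsilon u)=w+\varepsilon(u+h_F(u)w)$, equation \eqref{eq:mut} gives
\[ h_{Q^w}(u)=h_{P^w}(u+h_F(u)w)=h_{P^w}(u)+h_P(w)h_F(u). \]
As $h_P(w)<0$, this is the first assertion.
The second follows because each edge of a Minkowski summand is a summand of some edge of the sum.
\end{proof}

\subsection{Convex hulls of parallel polytopes}
Let $N=N'\oplus N''$ and $M=M'\oplus M''$.
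Let $\gamma_j\in N''$ $(j\in J)$ be the distinct vertices of a lattice polytope, and let $f_j$ $(j\in J)$ be integral piecewise-linear functions on $M'_\RR$. Put
\begin{equation}\label{eq:H}
 H(u,y)=\min_{j\in J}\bigl(f_j(u)+\langle y,\gamma_j\rangle\bigr)\qquad(u\in M'_\RR,\ y\in M''_\RR).
\end{equation}

\begin{lemma}\label{lem:cayley}
We have the following statements.
\begin{itemize}
\item[(i)] The function $H$ is concave if and only if every $f_j$ is concave.
\item[(ii)] If $f_j=h_{A_j}$ for all $j$, then $H=h_P$ for $P=\conv\bigl(\bigcup_jA_j\times\{\gamma_j\}\bigr)$.
Each $A_j\times\{\gamma_j\}$ is a face of $P$.
The lattice length of an edge of $P$ lying in none of these faces divides that of $\gamma_i-\gamma_j$ for some $i\neq j$.
\item[(iii)] If $w=(w',z)$ and $F\subseteq N'_\RR\cap w^\perp$, then $H\circ\varphi_{-w,F}$ is again of the form \eqref{eq:H}, with $f_j$ replaced by
\begin{equation}\label{eq:pieces}
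 f_j'=f_j\circ\varphi_{-w',F}+\langle z,\gamma_j\rangle h_F.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
A minimum of concave functions is concave.
Conversely, fix $j$ and a ball in $M'_\RR$.
Take $y$ to be a large multiple of a linear form which is smaller on $\gamma_j$ than on every other $\gamma_i$.
Then $H(u,y)=f_j(u)+\langle y,\gamma_j\rangle$ for all $u$ in the ball. This proves (i).

In (ii), the set $A_j\times\{\gamma_j\}$ is the fiber of $P$ over a vertex of its projection to $N''_\RR$.
An edge lying in no such fiber joins lattice points of two different fibers.
Statement (iii) follows by substitution.
\end{proof}

\subsection{A sequence of quadrilaterals}\label{subsec:plane}
Let $f$ be an integral piecewise-linear function on $\RR^2$.
For a primitive $q\in\ZZ^2$, complete $q$ to a basis $q,q'$ of $\ZZ^2$ and put
\[ \lambda_q(f)=\frac{2f(q)-f(q+\varepsilon q')-f(q-\varepsilon q')}{\varepsilon}\qquad(0<\varepsilon\ll1). \]
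This integer does not depend on the choices and is additive in $f$.
It vanishes exactly when $f$ is linear near $q$, and $f$ is concave exactly when $\lambda_q(f)\geq0$ for all $q$.
For a lattice polytope $A\subseteq\RR^2$, the number $\lambda_q(h_A)$ is the lattice length of $A^q$, understood as $0$ if $A^q$ is a point.

\begin{lemma}\label{lem:kink}
Let $F\subseteq q^\perp$ be a lattice segment of lattice length $1$, let $a\in\ZZ$, and let $f'=f\circ\varphi_{-q,F}+ah_F$. Then
\[ \lambda_q(f')=\lambda_q(f)+f(q)+a,\qquad \lambda_{-q}(f')=\lambda_{-q}(f)-f(-q)+a. \]
\end{lemma}
\begin{proof}
For $u$ near $\pm q$ and small $t$, we have $f(u+tq)=f(u)\pm tf(\pm q)$.
Hence $f'=f+(a\pm f(\pm q))h_F$ near $\pm q$. Now use $\lambda_{\pm q}(h_F)=1$.
\end{proof}

For $n\geq2$, let $\Theta_n$ be the quadrilateral with vertices
\[ p_n^1=(1-n,n-2),\quad p_n^2=(1-n,-1),\quad p_n^3=(1,-n-1),\quad p_n^4=(n+2,-n-1). \]
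The primitive inner normals of its edges $p_n^1p_n^2$, $p_n^2p_n^3$, $p_n^3p_n^4$, $p_n^4p_n^1$ are $(1,0)$, $(1,1)$, $(0,1)$ and $q_n:=(1-2n,-1-2n)$, respectively. We set
\[ \theta_n=h_{\Theta_n},\qquad \ell(u_1,u_2)=\max\{0,\min\{u_1,u_2\}\}. \]
The following table lists $\lambda_q(f)$. For all other $q$, these numbers are zero.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 f\ \backslash\ q&(1,0)&(1,1)&(0,1)&q_{n+4}&q_n\\ \hline
 \theta_n&n-1&n&n+1&0&1\\
 \theta_{n+4}&n+3&n+4&n+5&1&0\\
 \ell&-1&1&-1&0&0
\end{array}
\end{equation}
No nonzero multiple of $\ell$ is concave, whereas $\theta_n+t\ell$ is concave for every integer $t$ with $|t|<n$.
We will store data in the coefficient of $\ell$.

\begin{lemma}\label{lem:theta}
Let $n\geq2$.
\begin{itemize}
\item[(i)] For $\tau(u_1,u_2)=(u_1-u_2+\min\{0,u_1\},\,u_1)$, we have
\[ \theta_n(\tau(u))=\theta_{n+1}(u),\qquad \ell(\tau(u))=\max\{0,u_1\}-\ell(u). \]
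\item[(ii)] We have $\lambda_q(\theta_n)+\theta_n(q)=0$ for $q=(1,0),(1,1),(0,1)$, and $\theta_n(-1,-1)=-1$.
\item[(iii)] The pentagon $\Psi_n=\Theta_n+\Theta_{n+4}$ has the origin in its interior.
If $\mut_{w'}(\Psi_n,F)$ is defined for a nonzero $w'\in\ZZ^2$ and a lattice segment $F$, then $w'$ is $(1,0)$, $(1,1)$ or $(0,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose $u_1\geq0$. Then $\tau(u)$ attains its minimum on $\Theta_n$ at one of $p_n^2,p_n^3,p_n^4$,
and $u$ attains its minimum on $\Theta_{n+1}$ at one of $p_{n+1}^1,p_{n+1}^2,p_{n+1}^3$.
We have $\langle\tau(u),(x,y)\rangle=\langle u,(x+y,-x)\rangle$, and $(x,y)\mapsto(x+y,-x)$ sends the first three points to the second three.
Moreover, $\ell(\tau(u))=\max\{0,u_1-\max\{0,u_2\}\}=u_1-\ell(u)$.

Suppose $u_1\leq0$. Then the relevant vertices are $p_n^1,p_n^4$ and $p_{n+1}^1,p_{n+1}^4$.
We have $\langle\tau(u),(x,y)\rangle=\langle u,(2x+y,-x)\rangle$, and $(x,y)\mapsto(2x+y,-x)$ sends the first pair to the second.
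Moreover, $\ell(\tau(u))=\ell(u)=0$.

(ii) This is read off from the vertices.

(iii) Evaluating $q_{n'}$ at $p_n^1$ and $p_n^4$ gives $\theta_n(q_{n'})=3-2|n-n'|$.
Thus $h_{\Psi_n}(q_n)=h_{\Psi_n}(q_{n+4})=-2$, while the corresponding edges have lattice length $1$.
For each of the other three inner normals $q$, the edge has lattice length $-h_{\Psi_n}(q)>0$ by (ii).
Hence the origin is an interior point.
By Lemma~\ref{lem:face}, the face $\Psi_n^{w'}$ must be an edge of lattice length at least $|h_{\Psi_n}(w')|$, which leaves only the three stated vectors.
\end{proof}

\begin{ex}\label{ex:theta}
Let $q=(1,0)$ and $F=\conv(\{(0,0),(0,1)\})$.
Figure~\ref{fig:theta} shows $\Theta_2$ and the polygon with support function $\theta_2\circ\varphi_{-q,F}$.
The map $(x,y)\mapsto(x+y,-x)$ sends the latter to $\Theta_3$.
The three consecutive edges of lattice lengths $1,2,3$ are replaced by edges of lattice lengths $2,3,4$.
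\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\filldraw[fill=blue!15,thick] (-1,0)--(-1,-1)--(1,-3)--(4,-3)--cycle;
\draw[->] (-2,0)--(4.8,0);
\draw[->] (0,-3.6)--(0,1.5);
\node[left] at (-1,-0.55) {$1$};
\node[below left] at (-0.1,-1.9) {$2$};
\node[below] at (2.5,-3) {$3$};
\end{scope}
\begin{scope}[xshift=9cm]
\filldraw[fill=blue!15,thick] (-1,-1)--(1,-3)--(4,-3)--(4,1)--cycle;
\draw[->] (-2,0)--(4.8,0);
\draw[->] (0,-3.6)--(0,1.5);
\node[below left] at (-0.1,-1.9) {$2$};
\node[below] at (2.5,-3) {$3$};
\node[right] at (4,-1) {$4$};
\end{scope}
\end{tikzpicture}
\caption{From $\Theta_2$ to a polygon unimodularly equivalent to $\Theta_3$}\label{fig:theta}
\end{figure}
\end{ex}

\section{Fano polytopes associated with sliding systems}\label{sec:family}

In this section, we realize the connected components of a sliding system in $\ZZ^k$ as mutation-equivalence classes of Fano polytopes of dimension $k+3$.

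\subsection{Sliding systems}

\begin{defi}[Sliding system]\label{def:sliding}
Let $k\geq2$. A \textit{sliding system} in $\ZZ^k$ consists of a nonempty set $S\subseteq\{0,1\}^k$ and, for each $s\in S$, an affine subspace $V_s=m_s+D_s$,
where $m_s\in\ZZ^k$ and $D_s\subseteq\RR^k$ is a rational linear subspace. We require the following for each $s\in S$:
\begin{itemize}
\item[(S1)] the first two coordinates vanish on $D_s$;
\item[(S2)] some linear form vanishes on $D_s$ and is positive on $s'-s$ for every $s'\in S$ with $s'-s\notin D_s$;
\item[(S3)] if $s'\in S$ and $s'-s\in D_s$, then $V_{s'}=V_s$.
\end{itemize}
A \textit{state} is a pair $(s,m)$ with $s\in S$ and $m\in V_s\cap\ZZ^k$.
Two states $(s,m)$ and $(s',m')$ differ by a \textit{move} if $s\neq s'$ and $m'-m\in\ZZ(s'-s)$.
They are \textit{connected} if they are joined by a finite sequence of moves.
\end{defi}

We first express a sliding system by a configuration of lattice vectors, over which the polygons will be placed.
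We regard $\ZZ^k$ as the sublattice $\ZZ^k\times\{0\}$ of $\ZZ^{k+1}$.

\begin{lemma}\label{lem:vectors}
Given a sliding system, there exist a finite set $J$ containing two indices $+$ and $-$, vectors $\gamma_j\in\ZZ^{k+1}$ and integers $a_j,b_j$ for $j\in J$, a vector $\nu\in\ZZ^{k+1}$ and a positive integer $K$
with the following properties, where $r_j(z):=a_j+\langle z,\gamma_j\rangle$.
\begin{itemize}
\item[(a)] The $\gamma_j$ are primitive and are the distinct vertices of a polytope. For $i\neq j$, the lattice length of $\gamma_i-\gamma_j$ is less than $K$.
\item[(b)] For every nonzero $z\in\ZZ^{k+1}$, there is $j$ with $\langle z,\gamma_j\rangle<-K-1$.
\item[(c)] $S=\{z\in\ZZ^{k+1}\mid r_j(z)\geq0\text{ for all }j\}$.
\item[(d)] We have $0\leq b_j\leq K+1$. The nonzero $b_j$ are pairwise distinct, and the corresponding $\gamma_j$ span $\RR^{k+1}$.
\item[(e)] For $s\in S$ and $m\in\ZZ^k$, we have $m\in V_s$ if and only if $\langle m+\nu,\gamma_j\rangle=0$ for every $j$ with $r_j(s)=b_j=0$.
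\item[(f)] We have $\gamma_-=-\gamma_+$, $a_+=b_+=K$ and $a_-=b_-=K+1$. Moreover, $|\langle m+\nu,\gamma_+\rangle|>18K$ for every state $(s,m)$.
\end{itemize}
\end{lemma}
\begin{proof}
First, we find primitive vectors $v_j\in\ZZ^k$, indexed by a finite set $J'=J_*\sqcup\bigsqcup_{s\in S}J_s$, such that:
\begin{itemize}
\item[(1)] the $v_j$ with $j\in J_*$ generate $\RR^k$ as a cone, and $S$ is the set of $z\in\ZZ^k$ satisfying $\langle z,v_j\rangle\geq\min_{s\in S}\langle s,v_j\rangle$ for all $j\in J_*$;
\item[(2)] the $v_j$ with $j\in J_s$ form a basis of $D_s^\perp$, and each of them is a linear form as in (S2);
\item[(3)] the $v_j$ with $j\in J'$ are the distinct vertices of a polytope.
\end{itemize}
We begin with real vectors of Euclidean norm $1$.
For $J_*$, take all $\pm\eb_i$ and, for each $z\in\{0,1\}^k\setminus S$, the direction of $(\frac12,\ldots,\frac12)-z$.
Then (1) holds. It persists under small perturbations, because the first group of inequalities confines $z$ to a small neighborhood of $[0,1]^k$,
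and each point of $\{0,1\}^k\setminus S$ strictly violates an inequality of the second group.
The forms in (S2) make up a nonempty open cone in $D_s^\perp$, so we can achieve (2), and it persists under small perturbations within $D_s^\perp$.
Since $\dim D_s^\perp\geq2$ by (S1), we can perturb all vectors to be distinct while keeping them on the unit sphere. Then (3) holds, and it too is an open condition.
In a lattice of rank at least $2$, every sufficiently large dilate of a given open ball contains a primitive vector, since primitive vectors have positive density in such dilates.
Hence, after a small perturbation and a common large dilation, all $v_j$ are primitive lattice vectors.

Next, for $\nu'\in\ZZ^k$, put $\beta_j=\langle\nu',v_j\rangle$ for $j\in J_*$ and $\beta_j=\langle m_s+\nu',v_j\rangle$ for $j\in J_s$.
As the $v_j$ are nonzero and distinct, we can choose $\nu'$ so that the $\beta_j$ are nonzero and distinct.
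Choose $K$ larger than $|J'|$ and than all $2|\beta_j|$.
Choose a prime $p>K+1$ so large that $\pm\eb_1$ are interior points of $\conv(\{pv_j\mid j\in J'\})$.
Finally, let $L$ be a sufficiently large common multiple of the lattice lengths of all $pv_j\pm\eb_1$. Define
\[ \gamma_j=(pv_j,-\beta_j),\quad a_j=-p\min_{s\in S}\langle s,v_j\rangle\quad(j\in J'),\qquad \gamma_\pm=\pm(\eb_1,L),\qquad \nu=(\nu',p). \]
Let $J=J'\sqcup\{+,-\}$. Let $b_j$ take the values $1,\ldots,|J_*|$ on $J_*$ and the value $0$ on each $J_s$, and let $a_\pm,b_\pm$ be as in (f).

We verify (a). The vector $\gamma_j$ with $j\in J'$ is primitive because $0<|\beta_j|<p$.
It is a vertex because it is the only vector of the configuration lying over the vertex $pv_j$ of the projection to $\RR^k$.
The vectors $\gamma_\pm$ are primitive, and they are the unique points with extreme last coordinate.
For distinct $i,j\in J'$, the lattice length of $\gamma_i-\gamma_j$ divides $\beta_i-\beta_j$.
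That of $\gamma_j-\gamma_\pm$ divides both $L$ and $\beta_j\pm L$, hence divides $\beta_j$. That of $\gamma_+-\gamma_-$ is $2$.

For (b) and (c), let $C=\max_{j\in J}|a_j|\geq K+1$, and suppose that $z=(z',z'')\in\ZZ^k\times\ZZ$ satisfies $\langle z,\gamma_j\rangle\geq-C$ for all $j\in J$.
If $z''\neq0$, then $p\langle z',v_j\rangle\geq-(C+K)|z''|$ for $j\in J_*$.
By (1), this implies $|z'_1|\leq C'|z''|$ with $C'$ independent of $z$ and $L$.
Then $|\langle z,\gamma_+\rangle|\geq L-C'>C$ for large $L$, a contradiction.
So it suffices to check (b) and (c) when $z''=0$.
In that case $\langle z,\gamma_j\rangle=p\langle z',v_j\rangle$ for $j\in J'$, and both statements follow from (1), from $p>K+1$, and from $r_j(s)\geq0$ for all $s\in S$ and $j\in J$.

For (d), choose $k$ linearly independent $v_j$ with $j\in J_*$.
The determinant of the corresponding $\gamma_j$ together with $\gamma_+$ is a nonconstant affine function of $L$, so it is nonzero for large $L$.

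For (e), note that $b_j=0$ exactly when $j\in J_{s'}$ for some $s'\in S$. For such $j$, we have
\[ \langle m+\nu,\gamma_j\rangle=p\langle m-m_{s'},v_j\rangle, \]
and, by (2), $r_j(s)=0$ holds exactly when $s-s'\in D_{s'}$.
Thus the equations in (e) say that $m\in V_{s'}$ for all $s'\in S$ with $s-s'\in D_{s'}$. By (S3), this is equivalent to $m\in V_s$.

Finally, $\langle m+\nu,\gamma_+\rangle=\langle m+\nu',\eb_1\rangle+pL$, and the first term takes finitely many values on states by (S1). This gives (f) for large $L$.
\end{proof}

\subsection{The polytopes $P(n,s,m)$}
Fix a sliding system and data as in Lemma~\ref{lem:vectors}. The labels (a)--(f) refer to that lemma.
Let $N=\ZZ^2\oplus\ZZ^{k+1}$, and call $\RR^2\times\{0\}\subseteq N_\RR$ \textit{the plane}.

\begin{defi}\label{def:P}
For $n\geq2$, $s\in S$ and $m\in\ZZ^k$, put $\zeta=(-1)^n(m+\nu)$ and
\[ f_j=r_j(s)\,\theta_n+b_j\,\theta_{n+4}+\langle\zeta,\gamma_j\rangle\,\ell\qquad(j\in J). \]
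Let $H_{n,s,m}$ be the function \eqref{eq:H} formed from these $f_j$.
We call $(n,s,m)$ \textit{admissible} if $H_{n,s,m}$ is concave.
In that case, $P(n,s,m)$ denotes the lattice polytope with support function $H_{n,s,m}$.
\end{defi}

By (f), we have
\begin{equation}\label{eq:sum}
 f_++f_-=(2K+1)\,h_{\Psi_n},\qquad 0\leq r_\pm(s),\,b_\pm\leq 2K+1.
\end{equation}
By \eqref{eq:table} and Lemma~\ref{lem:cayley}(i), the triple $(n,s,m)$ is admissible if and only if the numbers
\begin{equation}\label{eq:lengths}
\begin{aligned}
 \lambda_{(1,0)}(f_j)&=(n-1)r_j(s)+(n+3)b_j-\langle\zeta,\gamma_j\rangle,\\
 \lambda_{(1,1)}(f_j)&=n\,r_j(s)+(n+4)b_j+\langle\zeta,\gamma_j\rangle,\\
 \lambda_{(0,1)}(f_j)&=(n+1)r_j(s)+(n+5)b_j-\langle\zeta,\gamma_j\rangle
\end{aligned}
\end{equation}
are nonnegative for all $j\in J$.

\begin{lemma}\label{lem:admissible}
If $(s,m)$ is a state, then $(n,s,m)$ is admissible for all large $n$.
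Conversely, if $(n,s,m)$ is admissible, then:
\begin{itemize}
\item[(i)] $(s,m)$ is a state and $n\geq3$;
\item[(ii)] $H_{n,s,m}(w)<-K$ for every nonzero $w\in M$, and $P(n,s,m)$ is a Fano polytope;
\item[(iii)] $(n+1,s,m)$ is admissible.
\end{itemize}
\end{lemma}
\begin{proof}
If $r_j(s)+b_j>0$, then the numbers \eqref{eq:lengths} are positive for large $n$.
If $r_j(s)=b_j=0$, then they are nonnegative exactly when $\langle\zeta,\gamma_j\rangle=0$.
By (e), this proves the first assertion and the first half of (i).
By (f), one $j\in\{+,-\}$ has $\langle\zeta,\gamma_j\rangle>18K\geq r_j(s)+5b_j$. For this $j$, the first number in \eqref{eq:lengths} would be negative if $n=2$.

For (ii), write $w=(w',z)$. If $w'=0$, use (b).
If $w'\neq0$, average the terms $j=+$ and $j=-$ in \eqref{eq:H}. By \eqref{eq:sum} and Lemma~\ref{lem:theta}(iii), we obtain
$H_{n,s,m}(w)\leq\frac12(2K+1)h_{\Psi_n}(w')<-K$.
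In particular, the origin is an interior point of $P(n,s,m)$. Each vertex projects to some $\gamma_j$ and is therefore primitive.

For (iii), if the numbers \eqref{eq:lengths} are $\lambda,\lambda',\lambda''$ for $n$, then they are $\lambda',\lambda'',\lambda'+2r_j(s)+2b_j$ for $n+1$.
\end{proof}

The next lemma rules out accidental isomorphisms within the family.

\begin{lemma}\label{lem:distinct}
If $P(n,s,m)\cong P(n',s',m')$, then $(n,s,m)=(n',s',m')$.
\end{lemma}
\begin{proof}
Let $g\in\GL(N)$ send the first polytope to the second, and let $A_j$ and $A'_j$ be their fibers over $\gamma_j$.
By (a) and Lemma~\ref{lem:cayley}(ii), every edge of lattice length at least $K$ is parallel to the plane.
Since $A_++A_-=(2K+1)\Psi_n$, the directions of these edges span the plane, and the same holds for the second polytope.
Hence $g$ restricts to an automorphism $g_0$ of $\ZZ^2$ and induces an automorphism $\bar g$ of the quotient $\ZZ^{k+1}$.
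There is a permutation $\pi$ of $J$ such that $\bar g(\gamma_j)=\gamma_{\pi(j)}$ and $A'_{\pi(j)}$ is a translate of $g_0(A_j)$.

The inner edge normals of the polygon $\sum_jA_j$ are, in cyclic order, $(1,0)$, $(1,1)$, $(0,1)$, $q_{n+4}$, $q_n$.
The determinants of consecutive pairs are
\[ 1,\quad 1,\quad 2n+7,\quad 16,\quad 2n+1. \]
The inverse transpose of $g_0$ sends these five normals to those for $n'$, preserving adjacency and the absolute values of determinants.
The only even entry is $16$, and its two neighbors are different.
It follows that $n=n'$ and that $q_n$ and $q_{n+4}$ are fixed. Thus $g_0$ is the identity.

Comparing $\lambda_{q_{n+4}}$ now gives $b_{\pi(j)}=b_j$. By (d), the map $\bar g$ is the identity, and so is $\pi$.
Comparing $\lambda_{q_n}$ gives $r_j(s)=r_j(s')$ for all $j$, so $s=s'$. Comparing $\lambda_{(1,1)}$ then gives $m=m'$.
\end{proof}

\subsection{Combinatorial mutations of $P(n,s,m)$}
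Let $(n,s,m)$ be admissible and let $\zeta=(-1)^n(m+\nu)$. We first write down three identities.
Lemma~\ref{lem:theta}(i) implies
\begin{align*}
 H_{n+1,s,m}(u,y)&=H_{n,s,m}(\tau(u),\,y-\max\{0,u_1\}\zeta),\\
 H_{n,s,m}(u,y)&=H_{n-1,s,m}(\tau(u),\,y+\max\{0,u_1\}\zeta).
\end{align*}
Define $G_{\pm\zeta}\in\SL(M)$ by $G_{\pm\zeta}(u_1,u_2,y)=(u_1-u_2,\,u_1,\,y\mp u_1\zeta)$,
and let $E_1$ and $E_2$ be the segments in the plane from the origin to $(1,0)$ and $(0,1)$, respectively.
Since $h_{E_i}(u)=\min\{0,u_i\}$, substitution gives
\begin{align}
 H_{n,s,m}\circ\varphi_{-w,E_2}&=H_{n+1,s,m}\circ G_\zeta^{-1}&&\text{for }w=((1,0),\zeta),\label{eq:up}\\
 H_{n,s,m}\circ\varphi_{-w,E_1}&=H_{n-1,s,m}\circ G_{-\zeta}&&\text{for }w=((0,1),\zeta).\label{eq:down}
\end{align}
Next, let $s'\in S$ and let $F$ be a polygon in the plane with $h_F=\theta_n+(-1)^nt\ell$ for some $t\in\ZZ$. Then \eqref{eq:pieces} gives
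\begin{equation}\label{eq:slide}
 H_{n,s,m}\circ\varphi_{-w,F}=H_{n,\,s',\,m+t(s'-s)}\qquad\text{for }w=(0,s'-s).
\end{equation}
The main point is that these identities account for all mutations.

\begin{prop}\label{prop:all}
Let $(n,s,m)$ be admissible and let $Q$ be a combinatorial mutation of $P(n,s,m)$.
Then $Q\cong P(n',s',m')$ for an admissible triple such that the states $(s,m)$ and $(s',m')$ are equal or differ by a move.
\end{prop}
\begin{proof}
Let $Q=\mut_w(P(n,s,m),F)$ with $w=(w',z)\neq0$. We may assume $\dim F\geq1$.
By Lemmas~\ref{lem:face} and~\ref{lem:admissible}(ii), each edge of $F$ is parallel to an edge of $P(n,s,m)$ of lattice length greater than $K$.
By (a) and Lemma~\ref{lem:cayley}(ii), such an edge is parallel to the plane.
Hence, after a translation, $F$ lies in the plane.
By Lemma~\ref{lem:cayley}, all functions $f'_j$ in \eqref{eq:pieces} are concave.

\smallskip

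First, suppose that $w'=0$. Then $z\neq0$ and $f_j'=f_j+\langle z,\gamma_j\rangle h_F$.
Take $j$ with $\langle z,\gamma_j\rangle<-K-1$, as in (b).
Since $\lambda_q(f'_j)\geq0$, the nonnegative integer $\lambda_q(h_F)$ vanishes whenever $\lambda_q(f_j)\leq K+1$.
This applies to every $q$ not listed in \eqref{eq:table}, and also to $q=q_{n+4}$ because $b_j\leq K+1$.

Put $\alpha=\lambda_{q_n}(h_F)$, and choose $t\in\ZZ$ so that $\lambda_{(1,1)}$ vanishes on $h_F-\alpha\theta_n-(-1)^nt\ell$.
This function is linear on the positive quadrant and on its complement. The two linear functions agree at $(1,0)$ and $(0,1)$, so they coincide.
After another translation of $F$, we therefore have
\[ h_F=\alpha\theta_n+(-1)^nt\ell. \]
If $\alpha=0$, then concavity forces $t=0$, contrary to $\dim F\geq1$. So $\alpha\geq1$.
Now $r_j(s+\alpha z)=\lambda_{q_n}(f_j')\geq0$ for every $j\in J$, and (c) shows that $s':=s+\alpha z$ belongs to $S$.
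As $s$ and $s'$ are distinct $(0,1)$-vectors, $\alpha=1$.
By \eqref{eq:slide}, we obtain $Q=P(n,s',m')$ with $m'=m+t(s'-s)$.
By Lemma~\ref{lem:admissible}(i), the pair $(s',m')$ is a state, and it differs from $(s,m)$ by a move.

\smallskip

Next, suppose that $w'\neq0$. Then $F$ is a segment.
Translating $F$ and using $\varphi_{w,aF}=\varphi_{aw,F}$, we may assume that it has lattice length $1$.
By \eqref{eq:sum}, the function
\[ f'_++f'_-=(2K+1)\,h_{\Psi_n}\circ\varphi_{-w',F} \]
is concave. Hence $w'$ is $(1,0)$, $(1,1)$ or $(0,1)$ by Lemma~\ref{lem:theta}(iii).
The number $\lambda_{w'}(\ell)+\ell(w')$ equals $-1$, $2$ and $-1$ in these three cases.
Lemmas~\ref{lem:kink} and~\ref{lem:theta}(ii) therefore give
\[ 0\leq\lambda_{w'}(f'_j)=\begin{cases}\langle z-\zeta,\gamma_j\rangle&\text{if }w'=(1,0)\text{ or }(0,1),\\ \langle z+2\zeta,\gamma_j\rangle&\text{if }w'=(1,1)\end{cases} \]
for all $j\in J$. By (b), we have $z=\zeta$ in the first case and $z=-2\zeta$ in the second.

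In the first case, $F$ is a translate of $E_2$ or $E_1$, respectively, and $Q\cong P(n\pm1,s,m)$ by \eqref{eq:up} and \eqref{eq:down}.
In the second case, we apply Lemma~\ref{lem:kink} at $-w'=(-1,-1)$.
Since $\lambda_{-w'}(f_j)=0$ and $f_j(-w')=-r_j(s)-b_j$, we find
\[ \lambda_{-w'}(f'_j)=r_j(s)+b_j-2\langle\zeta,\gamma_j\rangle. \]
By (f) and \eqref{eq:sum}, this is negative for one $j\in\{+,-\}$. So the second case does not occur.
\end{proof}

\begin{thm}\label{thm:realize}
Let $(n,s,m)$ and $(n',s',m')$ be admissible.
Then $P(n,s,m)\sim P(n',s',m')$ if and only if the states $(s,m)$ and $(s',m')$ are connected.
\end{thm}
\begin{proof}
Consider the polytopes unimodularly equivalent to a member of the family whose state is connected to $(s,m)$.
By Proposition~\ref{prop:all}, this collection is closed under combinatorial mutation.
Together with Lemma~\ref{lem:distinct}, this proves the ``only if'' direction.

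Conversely, by Lemma~\ref{lem:admissible}(iii) and \eqref{eq:up}, the class of $P(n,s,m)$ does not depend on $n$.
It remains to treat one move, say $m'=m+t(s'-s)$.
Take $n>|t|$ so large that $(n,s,m)$ and $(n,s',m')$ are admissible.
Then $\theta_n+(-1)^nt\ell$ is the support function of a lattice polygon $F$, and \eqref{eq:slide} shows that $P(n,s',m')$ is a mutation of $P(n,s,m)$.
\end{proof}

\section{Undecidability of mutation-equivalence}\label{sec:main}

In this section, we apply Theorem~\ref{thm:realize} to sliding systems which simulate affine maps, and then to the word problem.

Let $g_1,\ldots,g_\rho$ be invertible affine maps of $\QQ^\kappa$.
We write $\approx$ for the equivalence relation on $\ZZ^\kappa$ generated by $x\approx g_i(x)$ whenever both $x$ and $g_i(x)$ belong to $\ZZ^\kappa$.

\begin{prop}\label{prop:affine}
Suppose that $d\geq2\kappa+5$ and $\rho<2^{d-\kappa-4}$.
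Then there is a computable family $(P_x)_{x\in\ZZ^\kappa}$ of Fano polytopes of dimension $d$ such that, for all $x,x'\in\ZZ^\kappa$:
\begin{itemize}
\item[(i)] $P_x\sim P_{x'}$ if and only if $x\approx x'$;
\item[(ii)] some composition of maps $\varphi_{w,F}$ sends $P_x^*$ onto $P_{x'}^*$. In particular, all $P_x^*$ have the same Ehrhart quasi-polynomial.
\end{itemize}
\end{prop}
\begin{proof}
We construct a sliding system, determine its connected components, and then define $P_x$.
We may discard every $g_i$ whose graph contains no lattice point.

\smallskip

First, let $c=d-2\kappa-5$ and $k=d-3$, so that $\ZZ^k=\ZZ^2\times\ZZ^\kappa\times\ZZ^\kappa\times\ZZ^c$.
For $\sigma=(\sigma_1,\sigma_2)\in\{0,1\}^2$, put
\[ S_\sigma=\begin{cases}\{\sigma\}\times\{0\}\times\{0,1\}^\kappa\times\{0,1\}^c&\text{if }\sigma_2=0,\\
 \{\sigma\}\times\{0,1\}^\kappa\times\{0\}\times\{0,1\}^c&\text{if }\sigma_2=1,\end{cases} \]
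and let $S$ be the union of these four sets.
The set $S_{10}\cup S_{01}$ has $2^{d-\kappa-4}>\rho$ elements, so there is a surjection $s\mapsto g_s$ from it onto $\{\mathrm{id},g_1,\ldots,g_\rho\}$.
For $s\in S_\sigma$, define
\[ V_s=\begin{cases}\{(\sigma_1,0)\}\times\RR^\kappa\times\RR^\kappa\times\RR^c&\text{if }\sigma_1=\sigma_2,\\
 \{((\sigma_1,0),x,g_s(x),0)\mid x\in\RR^\kappa\}&\text{if }\sigma_1\neq\sigma_2.\end{cases} \]
Condition (S1) is clear.
The linear form $\chi_\sigma=(-1)^{\sigma_1}\eb_1+(-1)^{\sigma_2}\eb_2$ vanishes on $D_s$ and on $S_\sigma-s$, and it is positive on $s'-s$ for $s'\in S\setminus S_\sigma$.
This proves (S2) and (S3) when $\sigma_1=\sigma_2$.
When $\sigma_1\neq\sigma_2$, the space $D_s$ meets the span of $S_\sigma-s$ only in the origin, because $g_s$ is invertible.
As $s$ is a vertex of the cube $\conv(S_\sigma)$, some linear form vanishes on $D_s$ and is positive on $s'-s$ for all $s'\in S_\sigma\setminus\{s\}$.
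Adding a large multiple of $\chi_\sigma$ makes it positive for all $s'\in S\setminus\{s\}$. This proves (S2) and (S3) in the remaining case.

\smallskip

Next, consider a state $(s,m)$ with $s\in S_\sigma$ and $m=((\sigma_1,0),x,y,v)$.
Define its \textit{value} to be $x$ if $\sigma_2=0$, and $y$ if $\sigma_2=1$.
We claim that two states are connected if and only if their values are equivalent under $\approx$.

Consider a move to $(s',m+t(s'-s))$ with $s'\in S_{\sigma'}$.
If $\sigma_2'=\sigma_2$, then the value does not change, by the definition of $S_\sigma$.
If $\sigma_2'\neq\sigma_2$, then the equation $(\sigma_1'-\sigma_1,0)=t(\sigma'-\sigma)$ forces $t=0$ and $\sigma_1'=\sigma_1$.
So $m$ is unchanged and one of $s,s'$ lies in $S_{10}\cup S_{01}$. Hence $y=x$ or $y=g_i(x)$ for some $i$, and the two values are equivalent.

For the converse, observe that all states with $s\in S_{00}$ and value $x$ are connected.
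Indeed, moves with $t=0$ change $s$ freely within $S_{00}$, and moves along the edges of this cube change $y$ and $v$ freely.
A state with $s\in S_{10}$ can be moved to $(s-\eb_1,m-\eb_1)$.
Thus all states with $\sigma_2=0$ and value $x$ lie in one component $X(x)$.
In the same way, using the move from $(s,m)$ with $s\in S_{01}$ to $(s+\eb_1,m+\eb_1)$, all states with $\sigma_2=1$ and value $y$ lie in one component $Y(y)$.
Now let $s\in S_\sigma$ with $\sigma_1\neq\sigma_2$, and suppose that $x$ and $y=g_s(x)$ are integral.
The state $(s,((\sigma_1,0),x,y,0))$ admits a move with $t=0$ to any $s'\in S_{\sigma_1\sigma_1}$. Hence $X(x)=Y(y)$.
Taking $g_s=\mathrm{id}$ and $g_s=g_i$ proves the claim.

\smallskip

Finally, let $m(x)=((0,0),x,0,0)$. Then $(0,m(x))$ is a state of value $x$.
Put $P_x=P(n,0,m(x))$, where $n$ is the least integer making the triple admissible.
The data of Lemma~\ref{lem:vectors} are fixed, so $P_x$ can be computed from $x$ by \eqref{eq:lengths}.
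Statement (i) follows from the claim and Theorem~\ref{thm:realize}.

For (ii), by \eqref{eq:up} and Remark~\ref{rem:translate}, we may replace $P_x$ and $P_{x'}$ by the polytopes with a common large $n$.
With $\delta=(-1)^n(m(x')-m(x))$, we have
\[ H_{n,0,m(x')}(u,y)=H_{n,0,m(x)}(u,\,y+\ell(u)\delta). \]
Since $\ell(u)=\min\{u_1,u_2\}-\min\{0,u_1,u_2\}$ is a difference of two support functions, the map $(u,y)\mapsto(u,y+\ell(u)\delta)$ is a composition of two maps $\varphi_{w,F}$ with $w=\pm(0,\delta)$.
These maps preserve $M$ and commute with positive dilations, which gives the last assertion.
\end{proof}

\begin{ex}\label{ex:collatz}
Let $\kappa=1$, $d=7$, $g_1(x)=x/2$ and $g_2(x)=(3x+1)/2$.
Exactly one of $g_1(x)$ and $g_2(x)$ is integral for each $x\in\ZZ$, and $x\approx x'$ means that the $3x+1$ trajectories of $x$ and $x'$ meet.
Thus the Collatz conjecture holds if and only if the seven-dimensional Fano polytopes $P_1,P_2,P_3,\ldots$ are all mutation-equivalent.
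\end{ex}

We recall three results on semigroups; see \cite[Section~1]{NB} for an overview.
\begin{itemize}
\item There is a finitely presented semigroup with a word $\omega_0$ such that the set of words equal to $\omega_0$ is not recursive (Markov and Post; see \cite{Post} and \cite[Chapter~12]{Rot}).
\item Every finitely presented semigroup embeds in one with four defining relations \cite{BCM}.
\item Every finitely presented semigroup embeds in one with two generators and the same number of defining relations \cite{Hall}.
\end{itemize}
An embedding is computed on words by substituting for the generators.
Hence there is a semigroup $\Gamma$ with two generators and four defining relations, and a word $\omega_0$, such that equality to $\omega_0$ in $\Gamma$ is undecidable.
We can now prove the main theorem.

\begin{thm}\label{main}
For every $d\geq9$, there is a computable sequence $P_0,P_1,P_2,\ldots$ of Fano polytopes of dimension $d$ such that:
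\begin{itemize}
\item[(i)] the set $\{i\mid P_i\sim P_0\}$ is not recursive;
\item[(ii)] each $P_i^*$ is the image of $P_0^*$ under a composition of maps $\varphi_{w,F}$, and has the same Ehrhart quasi-polynomial as $P_0^*$.
\end{itemize}
In particular, no algorithm decides whether a given Fano polytope of dimension $d$ is mutation-equivalent to $P_0$.
\end{thm}
\begin{proof}
Name the generators of $\Gamma$ by the digits $1$ and $2$.
For a possibly empty word $\omega$, let $|\omega|$ be its length, $\bar\omega$ its reverse, and $[\omega]$ the integer with ternary expansion $\omega$.
Encode a pair of words by
\[ (\omega\mid\omega'):=([\omega],[\bar\omega'])\in\ZZ^2. \]
This encoding is injective because the digit $0$ is not used.
Let $(\xi,\eta)$ run through the four defining relations $\xi=\eta$ and the two pairs $(1,1)$ and $(2,2)$.
Define six invertible affine maps of $\QQ^2$ by
\[ g_{\xi,\eta}(x_1,x_2)=\left(\frac{x_1-[\xi]}{3^{|\xi|}},\ 3^{|\eta|}x_2+[\bar\eta]\right). \]
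They satisfy
\begin{equation}\label{eq:rewrite}
 g_{\xi,\eta}(\omega\xi\mid\omega')=(\omega\mid\eta\omega').
\end{equation}
The point $g_{\xi,\eta}(\omega\mid\omega')$ is integral only if $\omega$ ends with $\xi$, and $g_{\xi,\eta}^{-1}(\omega\mid\omega')$ is integral only if $\omega'$ begins with $\eta$.
Hence the set of encoded pairs is closed under $\approx$, and every step within it has the form \eqref{eq:rewrite}.
The pairs $(1,1)$ and $(2,2)$ shift the bar by one letter, and the other four apply a defining relation next to the bar.
Therefore, for nonempty words $\omega$ and $\omega'$, we have
\[ ([\omega],0)\approx([\omega'],0)\quad\Longleftrightarrow\quad\omega=\omega'\text{ in }\Gamma. \]
Proposition~\ref{prop:affine} applies with $\kappa=2$ and $\rho=6$, since $d\geq9$ and $6<2^{d-6}$.
List the nonempty words effectively as $\omega_0,\omega_1,\ldots$, and let $P_i$ be the polytope attached to $([\omega_i],0)$. Both statements follow.
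\end{proof}

\begin{rem}\label{rem:consequences}
Fix $d\geq9$. The pairs of mutation-equivalent Fano polytopes can be enumerated by trying all chains of mutations. We note three consequences of Theorem~\ref{main}.

(1) Let $I_0(P),I_1(P),\ldots$ be integer-valued mutation invariants such that $I_j(P)$ is computable from $j$ and $P$.
Then there is $P\not\sim P_0$ with $I_j(P)=I_j(P_0)$ for all $j$.
Otherwise we could decide whether $P\sim P_0$ by searching simultaneously for a chain of mutations and for a distinguishing invariant.

(2) For $P\sim P_0$, the least number of mutations joining $P$ to $P_0$ is not bounded by any computable function of $P$.
Indeed, Lemma~\ref{lem:face} bounds $w$, and $F$ up to translation, when $\dim F\geq1$. So the finitely many polytopes within a given number of mutations of $P_0$ can be listed up to $\cong$.

(3) The linear maps used to prove equivalences in Theorem~\ref{thm:realize} lie in $\SL(M)$, so they are themselves compositions of mutations.
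Hence $P_i\sim P_0$ if and only if $P_i^*$ and $P_0^*$ are mutation-equivalent in $M_\RR$ in the sense of \cite{H}, that is, joined by maps $\varphi_{w,F}$ with convex intermediate images.
This relation is unaffected by a common dilation.
Clearing denominators, we see that it is undecidable for pairs of $d$-dimensional lattice polytopes with the same Ehrhart polynomial.
\end{rem}

We conclude by passing to canonical Fano polytopes, at the cost of increasing the dimension.
Let $\Lambda$ be the root lattice of type $E_8$, which is self-dual, and let $\Phi$ be its set of roots.
These are the shortest nonzero vectors of $\Lambda$, and they satisfy $\langle\alpha,\alpha\rangle=2$.
All coefficients of the highest root with respect to the simple roots are at least $2$.
Applying this to a dominant conjugate of $-z$, we obtain
\begin{equation}\label{eq:E8}
 \min_{\alpha\in\Phi}\langle z,\alpha\rangle\leq-2\qquad\text{for every nonzero }z\in\Lambda.
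\end{equation}
Fix $\alpha_0\in\Phi$. For a Fano polytope $P\subseteq N_\RR$, define
\[ P^\sharp=\conv\bigl((P\times\{\alpha_0\})\cup(\{0\}\times\Phi)\bigr)\subseteq(N\oplus\Lambda)_\RR. \]
Its support function has the form \eqref{eq:H}, with $f_{\alpha_0}=h_P$ and $f_\alpha=0$ for $\alpha\neq\alpha_0$, and it is negative away from the origin.
Its vertices are the points $(v,\alpha_0)$ for the vertices $v$ of $P$ and the points $(0,\alpha)$ for $\alpha\neq\alpha_0$. Thus $P^\sharp$ is a Fano polytope.

\begin{lemma}\label{lem:sharp}
Let $P,Q\subseteq N_\RR$ be Fano polytopes.
\begin{itemize}
\item[(i)] $P^\sharp\sim Q^\sharp$ if and only if $P\sim Q$.
\item[(ii)] For $0<t\leq1$, every interior lattice point of $tP^\sharp$ has the form $(v,0)$, where $v$ is an interior lattice point of $\frac t2P$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:cayley}, for $F\subseteq N_\RR$ we have $\mut_{(w',0)}(P^\sharp,F)=\mut_{w'}(P,F)^\sharp$, where one side is defined exactly when the other is.
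This gives the ``if'' direction.

We show that, up to translation of the factor, there are no other mutations with $\dim F\geq1$.
Suppose that $\mut_w(P^\sharp,F)$ is defined, with $w=(w',z)$.
If $z=0$, then $(P^\sharp)^w\subseteq P\times\{\alpha_0\}$, so $F$ is parallel to $N_\RR$ by Lemma~\ref{lem:face}, as required.
Suppose $z\neq0$. Then $h_{P^\sharp}(w)\leq-2$ by \eqref{eq:E8}.
Every edge of $P^\sharp$ not contained in $P\times\{\alpha_0\}$ has lattice length $1$.
For an edge from $(v,\alpha_0)$ to $(0,\alpha)$, this holds because $v$ is primitive.
For an edge from $(0,\alpha)$ to $(0,\beta)$, it holds because $\beta\neq-\alpha$, whence $\langle\alpha-\beta,\alpha-\beta\rangle<8$.
By Lemma~\ref{lem:face}, we may again assume $F\subseteq N_\RR$.
The set $\Phi\setminus\{\pm\alpha_0\}$ is symmetric and spans $\Lambda_\RR$, so it contains a root $\alpha$ with $\langle z,\alpha\rangle<0$.
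Then $f'_\alpha=\langle z,\alpha\rangle h_F$ is not concave, contradicting Lemma~\ref{lem:cayley}.

It remains to see that $P^\sharp\cong Q^\sharp$ implies $P\cong Q$.
The vertices of $P^\sharp$ whose negatives are also vertices are the points $(0,\alpha)$ with $\alpha\neq\pm\alpha_0$, and they span $\Lambda_\RR$.
So an isomorphism preserves $\Lambda$ and induces an automorphism of the quotient $N$. This automorphism sends the projection $P$ of $P^\sharp$ to the projection $Q$ of $Q^\sharp$.

(ii) An interior lattice point of $tP^\sharp$ projects to a vector of $\Lambda$ shorter than the roots, hence to $0$.
If $\sum_\alpha c_\alpha\alpha=0$ is a convex combination, then pairing with $\alpha_0$ gives $2c_{\alpha_0}\leq2(1-c_{\alpha_0})$, that is, $c_{\alpha_0}\leq\frac12$.
Thus the fiber of $P^\sharp$ over $0$ is contained in $\frac12P$, and the assertion follows.
\end{proof}

\begin{thm}\label{thm:canonical}
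No algorithm decides, for two canonical Fano polytopes of arbitrary dimension, whether they are mutation-equivalent.
Moreover, the number $c(d)$ of mutation-equivalence classes containing a canonical Fano polytope of dimension $d$ is not a computable function of $d$.
\end{thm}
\begin{proof}
Given Fano polytopes $P$ and $Q$ of dimension $9$, choose $i$ so that both lie in $[-2^i,2^i]^9$, and apply the operation $\sharp$ to each of them $i$ times.
By Lemma~\ref{lem:sharp}, the results are canonical, and they are mutation-equivalent if and only if $P\sim Q$.
So the first statement follows from Theorem~\ref{main}.

By \cite[Theorems~1 and~2]{LZ}, every canonical Fano polytope of dimension $d$ is unimodularly equivalent to one inside a cube whose size is an explicit function of $d$.
Hence $c(d)$ is finite, and we can compute a complete list of these polytopes up to $\cong$.
Suppose that $c(d)$ were computable.
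Start with the partition of the list into singletons, enumerate all pairs of mutation-equivalent Fano polytopes, and merge two blocks whenever such a pair joins them.
After finitely many steps exactly $c(d)$ blocks remain, and at that moment the blocks are the mutation-equivalence classes on the list.
This contradicts the first statement.
\end{proof}

\end{document}
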